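\documentclass{article}
\usepackage[a4paper,margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\newcommand{\Fq}{\mathbb{F}_q}
\newcommand{\Fqbar}{\overline{\mathbb{F}}_q}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\mF}{\mathcal{F}}
\newcommand{\mJ}{\mathcal{J}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title{A Short Proof of the Torsion Limit Bounds\\ for Function Fields, with Applications}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The torsion limit of Cascudo, Cramer and Xing measures how little $r$-torsion the class groups of function fields over $\Fq$ can have when the fields have many rational places. Their main theorem gives three upper bounds for it. Two follow quickly from classical facts about Jacobians. The third, for square $q$ and $r$ equal to the characteristic $p$, has so far required the ramification analysis of a Garcia--Stichtenoth tower and the Deuring--Shafarevich formula. We give a short, elementary proof that needs neither. It uses the equations $y_i^q-y_i=xy_{i-1}^{\sqrt q}$, which we show from scratch to define an optimal tower with no $p$-torsion at all. Thus the torsion limit in the third bound is zero. Over every non-prime finite field, the same argument reaches the Bassa--Beelen--Garcia--Stichtenoth bound for the Ihara limit, again without $p$-torsion.
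\end{abstract}

\section{Introduction}

Many constructions in coding theory and cryptography take as input a sequence of function fields over a fixed finite field $\Fq$, and improve as the number of rational places grows relative to the genus. The best asymptotic ratio is the Ihara limit
\[A(q)=\limsup_{g\to\infty}\frac{N_q(g)}{g},\]
where $N_q(g)$ is the largest number of rational places that occurs in genus $g$. One always has $A(q)\le\sqrt q-1$ \cite{VD83}, with equality when $q$ is a square \cite{Ihara}. Families that reach this value are called optimal.

For arithmetic secret sharing, multiplication in extension fields and frameproof codes, the class groups should also have few $r$-torsion points. Cascudo, Cramer and Xing \cite{CCX11,CCX14} defined the torsion limit $J_r(q,a)$ to quantify this, and Randriambololona \cite{Ran10} arrived independently at the case $a=A(q)$. The main theorem on this limit is recalled below as Theorem~\ref{thm:main}. Its substantial part says that, for square $q$ of characteristic $p$,
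\begin{equation}\label{eq:old}
J_p(q,\sqrt q-1)\le\frac{1}{(\sqrt q+1)\log_pq}.
\end{equation}

The proof of \eqref{eq:old} in \cite{CCX14}, credited there to Bassa and Beelen, starts from the first Garcia--Stichtenoth tower. It imports the optimality, the different exponents and the genera of that tower from \cite{GS95}, and computes the $p$-ranks inductively with the Deuring--Shafarevich formula. The analysis of the tower can be shortened by passing to the second Garcia--Stichtenoth tower and repeatedly applying a lemma on composita of Artin--Schreier extensions; see \cite{GS05} and \cite[Section 3.1]{Bee22}. One must then still follow wild ramification through a pyramid of fields, and compute the $p$-rank afterwards. The $p$-ranks of other good towers are studied in \cite{BB10,ABN17}, and good towers of small $p$-rank over fields of square order are constructed in \cite{AST21}.

In this paper we change the tower. Write $q=\ell m$ with $\ell,m>1$, and adjoin to $\Fq(x)$ the solutions of
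\[y_0=1,\qquad y_i^q-y_i=x\,y_{i-1}^{\ell}\quad(i\ge1).\]
The zero of $x$ splits completely. Only the pole of $x$ ramifies, and so Hilbert's Theorem~90 rules out $p$-torsion. Finally, the solutions survive a small change of $x$, and the chain rule turns this into a bound for the genus. We compute no different exponent, exact genus or exact degree, and we use no earlier result on towers. For $\ell=m$ the tower is optimal, so the left side of \eqref{eq:old} is zero. For general $\ell,m$ we recover the lower bound for $A(q)$ of Bassa, Beelen, Garcia and Stichtenoth \cite{BBGS15}.

The ingredients have the following origins. The equations are a special case of those used by Drinfeld \cite{Dri77}, Yu \cite{Yu03} and Zywina \cite[Section 2]{Zyw11} to attach to a Drinfeld module a Galois representation at infinity. For $\ell=m$ they say that $\sum y_i\tau^{-i}$ conjugates $\tau^2$ to $\tau^2-x\tau$, where $\tau c=c^\ell\tau$. This interpretation is not needed in the proof. The principle that solvability under perturbation limits ramification goes back to Krasner's lemma and is central in Fontaine's work \cite{Fon85}. The absence of $p$-torsion in a $p$-extension of $\Fq(x)$ ramified only at infinity is a well-known case of the Deuring--Shafarevich formula, analogous to a lemma of Iwasawa \cite{Iwa56}; we prove it directly. What we believe to be new is the genus bound for these equations, and with it the existence of optimal towers without $p$-torsion.

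Section~\ref{sec:tl} states the main theorem and reduces it to Theorem~\ref{thm:tower}, which lists the properties of the tower. Section~\ref{sec:tower} proves those properties. Section~\ref{sec:app} records the effect on the applications in \cite{CCX14}.

\section{Torsion Limits}\label{sec:tl}

\subsection{Preliminaries}

Throughout, $q$ is a power of the prime $p$. For a function field $F$ with full constant field $\Fq$ we write:
\begin{itemize}
\item $g(F)$ for its genus and $N(F)$ for its number of rational places;
\item $\nu_P$ for the normalized valuation at a place $P$;
\item $\mJ_F$ for the group of divisor classes of degree zero, and $\mJ_F[r]$ for the subgroup killed by $r$.
\end{itemize}
When $F$ is a finite separable extension of $\Fq(x)$, a place of $F$ is called \emph{finite} if it is not a pole of $x$. Besides Hilbert's Theorem~90 and the Hasse--Weil bound, our treatment of the tower uses only the following basic facts; see \cite{Ser79,Sti09}.
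\begin{itemize}
\item[(F1)] Adjoining to $F$ a root of $Y^q-Y=w$, with $w\in F$, gives a Galois extension whose group embeds in $(\Fq,+)$. A place that is not a pole of $w$ is unramified, and the root has no pole above it.
\item[(F2)] The divisor of $dx$ has degree $2g(F)-2$. Its coefficient at $P$ is $\nu_P(dx)=\nu_P(dx/d\pi)$, for a local parameter $\pi$ at $P$. This coefficient is zero if $P$ is finite and unramified over $\Fq(x)$.
\item[(F3)] A finite extension of a Laurent series field over $\Fq$ is, as a valued field, a Laurent series field $k((t))$ over a finite field $k\supseteq\Fq$.
\item[(F4)] In a complete valued field $(K,v)$ containing $\Fq$, let $v(w)>0$. Then $Y^q-Y=w$ has the root $-(w+w^q+w^{q^2}+\cdots)$, of valuation $v(w)$. Adding the elements of $\Fq$ gives all $q$ roots.
\end{itemize}

\subsection{The Main Theorem}

By a \emph{family} we mean a sequence $\mF=(F_n)$ of function fields over $\Fq$ such that $g(F_n)\to\infty$ and the limit $A(\mF)=\lim N(F_n)/g(F_n)$ exists.

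\begin{definition}[\cite{CCX11,CCX14}]
For an integer $r\ge2$ and a real number $a\le A(q)$, put
\[J_r(\mF)=\liminf_{n\to\infty}\frac{\log_q|\mJ_{F_n}[r]|}{g(F_n)},\qquad
J_r(q,a)=\inf_{\mF:\,A(\mF)\ge a}J_r(\mF).\]
\end{definition}

Our goal is the main theorem of \cite[Section 2.2]{CCX14}.

\begin{theorem}[Cascudo--Cramer--Xing]\label{thm:main}
The following bounds hold for every prime $r$.
\begin{enumerate}
\item[{\rm(i)}] $J_r(q,A(q))\le 2/\log_rq$ when $r$ divides $q-1$.
\item[{\rm(ii)}] $J_r(q,A(q))\le 1/\log_rq$ when $r$ does not divide $q-1$.
\item[{\rm(iii)}] $J_r(q,\sqrt q-1)\le 1/\big((\sqrt q+1)\log_rq\big)$ when $q$ is a square and $r=p$.
\end{enumerate}
\end{theorem}

We obtain the third part, with right side $0$, from the next result. Its proof occupies Section~\ref{sec:tower}.

\begin{theorem}\label{thm:tower}
Let $q=\ell m$ with integers $\ell,m>1$, and put
\[\alpha=\frac1{\ell-1},\qquad\beta=\frac1{m-1}.\]
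There are function fields $F_0\subseteq F_1\subseteq\cdots$ with full constant field $\Fq$ such that, for every $n$,
\begin{enumerate}
\item[{\rm(a)}] $N(F_n)\ge[F_n:F_0]\ge m^n$;
\item[{\rm(b)}] $2g(F_n)-2\le(\alpha+\beta)[F_n:F_0]$;
\item[{\rm(c)}] $\mJ_{F_n}[p]=0$.
\end{enumerate}
\end{theorem}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}[Proof of part {\rm(iii)}]
Take the fields of Theorem~\ref{thm:tower}. By (a) and the Hasse--Weil bound, $g(F_n)\to\infty$ and $N(F_n)/g(F_n)$ has a convergent subsequence. By (a) and (b), its limit is at least $2/(\alpha+\beta)$. Hence (c) gives
\begin{equation}\label{eq:zero}
A(q)\ge\lambda\quad\text{and}\quad J_p(q,\lambda)=0,\qquad\text{where }\ \lambda=2\left(\frac1{\ell-1}+\frac1{m-1}\right)^{-1}.
\end{equation}
For square $q$, choose $\ell=m=\sqrt q$. Then $\lambda=\sqrt q-1$, so $J_p(q,\sqrt q-1)=0$.
\end{proof}

For the first two parts we keep the approach of \cite{CCX11,CCX14} through the Weil pairing, which is attributed there to Edixhoven and Lenstra. We arrange it as a single count, valid for composite $r$ as well.

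Let $F$ have genus $g$ and Jacobian $X$, so that $\mJ_F=X(\Fq)$. We need the following classical facts \cite{Mum70}. The group $X(\Fqbar)[p]$ has at most $p^g$ elements. If $p\nmid r$, then $X(\Fqbar)[r]\cong(\ZZ/r\ZZ)^{2g}$, and the principal polarization gives a perfect, Galois-equivariant pairing on this group with values in the $r$-th roots of unity.

\begin{proof}[Proof of parts {\rm(i)} and {\rm(ii)}]
Put $d=\gcd(r,q-1)$. We show that every $F$ satisfies
\begin{equation}\label{eq:weil}
|\mJ_F[r]|\le(dr)^{g}.
\end{equation}
For $r=p$ this was just recalled. Let $p\nmid r$ and $W=\mJ_F[r]$. Two points of $W$ pair to an $r$-th root of unity in $\Fq$, that is, to a $d$-th root of unity. So $dW\subseteq W^\perp$, and
\[|W|\le d^{2g}\,|dW|\le d^{2g}\,|W^\perp|=(dr)^{2g}/|W|.\]
This proves \eqref{eq:weil}. Applied to a family with $A(\mF)=A(q)$, it gives $J_r(q,A(q))\le\log_q(dr)$. In (i) we have $d=r$, and in (ii) we have $d=1$.
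\end{proof}

\begin{remark}
Let $r=p^jr'\ge2$ with $p\nmid r'$, and let $d=\gcd(r,q-1)$. Since $|\mJ_F[r]|\le|\mJ_F[p]|^j\,|\mJ_F[r']|$, the same proofs give $J_r(q,A(q))\le\log_q(dr)$ and, for square $q$, $J_r(q,\sqrt q-1)\le\log_q(dr')$. This covers the bounds for composite $r$ in \cite[Section 2.2]{CCX14}.
\end{remark}

\section{A Tower with One Ramified Place}\label{sec:tower}

Keep the notation of Theorem~\ref{thm:tower}; note that $\ell$ and $m$ are powers of $p$. For an element $a$ of a field containing $\Fq$, consider the system
\[S_n(a):\qquad y_0=1,\qquad y_i^q-y_i=a\,y_{i-1}^{\ell}\quad(1\le i\le n).\]
It has exactly $q^n$ solutions in a separable closure, because $y_{i-1}$ determines $y_i$ up to adding an element of $\Fq$.

Let $F_0=\Fq(x)$, and let $F_n$ be the field generated over $F_0$ by the coordinates of \emph{all} solutions of $S_n(x)$. Then $F_n/F_0$ is Galois. Adjoining the coordinates one at a time and using (F1), we see that its Galois group $G$ is a $p$-group and that all finite places are unramified.

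We first record the size of a solution. Let $v$ be a valuation with $v(a)=-1$. By induction on $i$, the right side of the $i$-th equation has negative valuation. Hence $v(y_i)<0$ and $m\,v(y_i^\ell)=v(y_i^q)=-1+v(y_{i-1}^\ell)$. It follows that
\begin{equation}\label{eq:size}
v(y_i^\ell)=-\left(\frac1m+\frac1{m^2}+\cdots+\frac1{m^i}\right)>-\beta\qquad(0\le i\le n).
\end{equation}

\subsection{Proof of Theorem \ref{thm:tower}(a)}

By (F4) and induction, all solutions of $S_n(x)$ lie in $\Fq[[x]]$, so $F_n$ embeds in $\Fq((x))$ over $F_0$. Thus the full constant field of $F_n$ is $\Fq$, and some place above the zero of $x$ is rational and unramified. As $F_n/F_0$ is Galois, the zero of $x$ splits completely, and $N(F_n)\ge[F_n:F_0]$.

Next let $P$ be a pole of $x$ in $F_n$, of order $e$, and apply \eqref{eq:size} with $v=\nu_P/e$. In lowest terms, $v(y_n^\ell)$ has denominator $m^n$. So $m^n$ divides $e$, and $[F_n:F_0]\ge e\ge m^n$.\qed

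\subsection{Proof of Theorem \ref{thm:tower}(b)}

The key point is that the parameter $a$ can be moved by an amount that does not depend on $n$.

\begin{lemma}\label{lem:move}
Let $(K,v)$ be a complete valued field containing $\Fq$. Let $a,z\in K$ satisfy $v(a)=-1$ and $v(z-a)\ge\alpha+\beta$. If all solutions of $S_n(a)$ lie in $K$, then so do all solutions of $S_n(z)$.
\end{lemma}

\begin{proof}
Let $(y_i)$ solve $S_n(a)$. Then $(y_i+\delta_i)$ solves $S_n(z)$ provided that $\delta_0=0$ and
\[\delta_i^q-\delta_i=(z-a)\,y_{i-1}^\ell+z\,\delta_{i-1}^\ell\qquad(1\le i\le n).\]
Suppose we have found $\delta_{i-1}\in K$ with $v(\delta_{i-1})\ge\alpha$. The first term on the right has valuation at least $\alpha$, by \eqref{eq:size}. The second has valuation at least $-1+\ell\alpha=\alpha$. So (F4) provides $\delta_i\in K$ with $v(\delta_i)\ge\alpha$, and the induction continues.

Two distinct solutions of $S_n(a)$ differ by a nonzero constant at the first index where they disagree. Since $v(\delta_i)>0$, they remain distinct after correction. We have therefore found all $q^n$ solutions of $S_n(z)$ in $K$.
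\end{proof}

We apply the lemma in a field where $a$ has derivative zero. Start from the Laurent series field $\Fq((1/a))$, with $v(a)=-1$. Adjoin all solutions of $S_n(a)$ and an element $s$ with $s^{p(\ell-1)(m-1)}=1/a$. By (F3) the result is a field $K=k((t))$, to which we extend $v$ without rescaling. Put
\[b=s^{p(\ell+m-2)},\qquad z=a+bt.\]
Then $v(b)=\alpha+\beta$. Both $a$ and $b$ are $p$-th powers in $K$, so $dz/dt=b$.

The element $z$ is transcendental over $\Fq$, since $v(z)=-1$. By Lemma~\ref{lem:move}, $K$ contains all solutions of $S_n(z)$. We may therefore regard $F_n$ as a subfield of $K$, with $x=z$. The restriction of $v$ to $F_n$ is then $\nu_P/e$, where $P$ is a pole of $x$ and $e$ is its order. A local parameter $\pi$ at $P$ lies in $k[[t]]$, and hence so does $d\pi/dt$. The chain rule
\[b=\frac{dx}{dt}=\frac{dx}{d\pi}\cdot\frac{d\pi}{dt}\]
now gives $v(dx/d\pi)\le v(b)$, that is,
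\[\nu_P(dx)\le(\alpha+\beta)\,e.\]
The group $G$ fixes $x$ and permutes its poles transitively, so this holds at every pole of $x$. The finite places do not occur in the divisor of $dx$, by (F2). Summing over the poles of $x$, we get
\[2g(F_n)-2=\sum_P\nu_P(dx)\deg P\le(\alpha+\beta)\sum_Pe\deg P=(\alpha+\beta)[F_n:F_0],\]
as required.\qed

\subsection{Proof of Theorem \ref{thm:tower}(c)}

Let $U$ be the group of all $f\in F_n^*$ such that $p$ divides $\nu_P(f)$ at every finite place $P$. It suffices to show that $U=(F_n^*)^p$. Indeed, if $pD=\operatorname{div}(f)$ then $f\in U$, so $f=w^p$ and $D=\operatorname{div}(w)$.

Suppose that $U/(F_n^*)^p\ne0$. A finite $p$-group acting linearly on a nonzero $\mathbb F_p$-vector space fixes a nonzero vector. So some $f\in U$ is not a $p$-th power and satisfies $\sigma(f)/f=c_\sigma^p$, with $c_\sigma\in F_n^*$, for every $\sigma\in G$. Since $p$-th roots are unique, $\sigma\mapsto c_\sigma$ is a cocycle. By Hilbert's Theorem~90, $c_\sigma=\sigma(w)/w$ for some $w\in F_n^*$. Then $f/w^p$ is fixed by $G$, so it lies in $U\cap\Fq(x)$.

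The finite places are unramified, so every irreducible polynomial occurs in $f/w^p$ with exponent divisible by $p$. Constants are $p$-th powers too. Hence $f/w^p$ is a $p$-th power, and so is $f$, a contradiction.\qed

\medskip
This completes the proof of Theorem~\ref{thm:tower}, and with it that of Theorem~\ref{thm:main}.

\begin{remark}
The last argument works equally well with $\Fqbar$ as the constant field. Thus every $F_n$ even has Hasse--Witt invariant zero.
\end{remark}

\section{Applications}\label{sec:app}

We close by substituting \eqref{eq:zero} into the three criteria of \cite{CCX14}, whose notation we use. These criteria played no role in the proofs above.

\paragraph{Arithmetic secret sharing.}
By \cite[Section 4]{CCX14}, if $a>d-1+J_d(q,a)$ for some $a\le A(q)$, then there are $(n,t,d,n-t)$-arithmetic secret sharing schemes for $\Fq^k$ with uniformity, with $n$ unbounded and $k,t=\Omega(n)$. When $q$ is not prime and $d\ge2$ is a power of $p$, it is now enough that $\lambda>d-1$.

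\paragraph{Bilinear complexity of multiplication.}
Let $m_q=\liminf_k\mu_q(k)/k$, where $\mu_q(k)$ is the symmetric bilinear complexity of multiplication in $\mathbb F_{q^k}$ over $\Fq$. By \cite[Section 5]{CCX14}, $m_q\le2+2/(a-1-J_2(q,a))$ whenever $a\le A(q)$ and the denominator is positive. For a power $q\ge8$ of $2$ we obtain
\[m_q\le2+\frac2{\lambda-1}.\]
For example, $m_{16}\le3$ and $m_{32}\le2.625$. The corresponding values in \cite{CCX14} are $3.026$ and $2.667$.

\paragraph{Frameproof codes.}
Let $R_q(s)$ be the best asymptotic rate of $q$-ary $s$-frameproof codes. By \cite[Section 6]{CCX14}, if $2\le s\le A(q)$ and $J_s(q,A(q))<1$, then
\[R_q(s)\ge\frac1s-\frac1{A(q)}+\frac{1-J_s(q,A(q))}{sA(q)}.\]
For square $q$ with $p\le\sqrt q-1$, this becomes
\[R_q(p)\ge\frac1p-\frac{p-1}{p(\sqrt q-1)}.\]

\end{document}
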